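# A short proof of Merton's optimal portfolio formula in the Volterra–Wishart model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aichinger and Desmettre solved the power-utility portfolio problem when the covariance matrix is a Volterra–Wishart process. We give a short proof of their theorem. We integrate the Volterra equation against two deterministic test functions. One gives a pathwise formula for the utility of every strategy. The other, $e^{-\lambda t}I$, shows that the stochastic exponential in that formula has mean one. The proof uses no change of measure, resolvent, moment estimate, Gronwall lemma or backward equation. It also covers arbitrary square-integrable kernels, singular covariance matrices and negative utility exponents.

## 1. The theorem

For vectors and matrices, write $x\cdot y=\operatorname{tr}(x^\top y)$ and $|x|^2=x\cdot x$. Recall that $|xy|\le |x||y|$.

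Fix $T>0$ and a filtered probability space satisfying the usual conditions. Let $(W,B)$ be a standard Brownian motion for this filtration, with values in $\mathbb R^{d\times d}\times\mathbb R^d$. The deterministic data are

- scalar functions $k\in L^2(0,T)$ and $r\in L^1(0,T)$;
- matrices $M,N,Q,\Sigma_0\in\mathbb R^{d\times d}$;
- vectors $v,\rho\in\mathbb R^d$ with $|\rho|\le1$, and an initial wealth $x_0>0$.

The covariance process $\Sigma$, with symmetric square root $\sigma=\Sigma^{1/2}$, satisfies

$$
\Sigma_t=\Sigma_0+\int_0^t k(t-s)\Big[(NN^\top+M\Sigma_s+\Sigma_sM^\top)\,ds+\sigma_s\,dW_s\,Q+Q^\top dW_s^\top\sigma_s\Big].\tag{1}
$$

The stocks are driven by the Brownian motion $W^S=W\rho+\sqrt{1-|\rho|^2}\,B$.

A *strategy* is a progressively measurable $\mathbb R^d$-valued process $\pi$ with $\int_0^T|\sigma\pi|^2ds<\infty$ a.s. The linear wealth equation $dX=X[(r+\pi^\top\Sigma v)\,dt+\sigma\pi\cdot dW^S]$, $X_0=x_0$, has a unique solution $X^\pi$, and

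$$
X_T^\pi=x_0\exp\Big(\int_0^T\big(r+\pi^\top\Sigma v-\tfrac12|\sigma\pi|^2\big)ds+\int_0^T\sigma\pi\cdot dW^S\Big).\tag{2}
$$

The utility function is $U(x)=x^\gamma/\gamma$, where $\gamma<1$ and $\gamma\ne0$. Put $q=\gamma/(1-\gamma)$, $\tilde M=M+qQ^\top\rho v^\top$ and

$$
f(x)=x\tilde M+\tilde M^\top x+2xQ^\top(I+q\rho\rho^\top)Qx+\tfrac q2vv^\top .
$$

The Riccati–Volterra equation is

$$
\psi(t)=\int_0^tk(u)\,f(\psi(t-u))\,du.\tag{3}
$$

It has a unique maximal continuous solution, defined on an interval $[0,T_{\max})$, and this solution is symmetric. The routine proof is included in §4.1.

**Theorem.** *Let $\Sigma$ be a continuous, adapted, symmetric positive semidefinite solution of (1) on $[0,T]$. Let $\psi$ be a continuous solution of (3) on $[0,T]$. Define*

$$
\pi_t^*=\frac{v+2\psi(T-t)Q^\top\rho}{1-\gamma},
$$

$$
\mathcal V=\frac{x_0^\gamma}{\gamma}\exp\int_0^T\Big(\gamma r_s+\operatorname{tr}\big[f(\psi(T-s))\Sigma_0+\psi(T-s)NN^\top\big]\Big)ds .
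$$

*Then*

$$
\mathbb E\,U(X_T^\pi)\le\mathcal V=\mathbb E\,U(X_T^{\pi^*})
$$

*for every strategy $\pi$ if $0<\gamma<1$, and for every uniformly bounded strategy $\pi$ if $\gamma<0$. Equality holds if and only if $\sigma\pi=\sigma\pi^*$, $dt\otimes d\mathbb P$-almost everywhere.*

This contains the main theorem of Aichinger and Desmettre [AD, Theorem 4.2]. They assume in addition that $0<\gamma<1$, that $\Sigma$ is positive definite and that strategies are bounded. Their proof also uses a Hölder-type $L^2$ condition on $k$ and a resolvent of the first kind. Their definition of admissibility is discussed in §4.2.

As in [AD], the existence of $\Sigma$ is a hypothesis. Sufficient conditions are given in [ALP] for $d=1$, and in [GO] for a class of bounded kernels. Allowing singular $\Sigma_t$ matters for rough kernels, since already for $d=1$ the process then hits zero with positive probability [FGW, BJ].

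## 2. Earlier proofs and what is new

**Verification.** Bäuerle and Li [BL] treated the Markovian case $k\equiv1$. Han and Wong [HW] treated $d=1$ by a martingale distortion transformation.

The only earlier proof of the matrix theorem that I know is [AD, Appendices A and B]. It changes the measure for each strategy and rewrites (1) under the new measure. It then computes with the resolvent of $k$ and applies two martingale lemmas.

Gnabeyeu [G] and Dro and Gnabeyeu [DG] have since given verifications through Riccati backward SDEs. Their models allow time-dependent coefficients and, in [DG], jumps, but the covariance matrix is diagonal.

**The martingale property.** The analytic difficulty is to show that a stochastic exponential with unbounded integrand has mean one. Two methods are in use for affine Volterra models.

- One can stop the exponential, change the measure, and prove moment bounds uniformly over the resulting measures. This is done with higher moments and a Hölder-norm estimate in [ALP, Lemma 7.3] and [AD, Lemma B.1]. A shorter version, using a convolution Gronwall inequality, is in [AMP, Appendix C].
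- One can obtain exponential moments from an auxiliary Riccati equation and apply Novikov's criterion on successive short intervals [ER, Proposition B.1], [EK].

See [GJJ] for the martingale question in other Volterra models.

**What is new.** The main new ingredient is the proof of Lemma 2. It replaces both methods by one pathwise inequality between stochastic exponentials, (6). That inequality comes from the same linear identity as the verification, so no separate theory of Volterra equations is needed. The verification itself reduces to the pathwise formula (8) under the original measure. The weaker hypotheses and the case $\gamma<0$ follow from the same argument.

**Borrowed ideas.** Lemma 1 is a form of the associativity of stochastic convolutions [ALP, Lemma 2.1], which [AD] also uses. Completing the square in $\pi$ is classical; see [HIM, BL, AD]. The exponential weight is Bielecki's device [Bi]. Controlling the stopping error by an auxiliary supermartingale is in the spirit of Khasminskii's non-explosion test.

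## 3. Proof

Besides the rules for computing brackets of Itô integrals, we use two standard facts.

**(F) Stochastic Fubini theorem** [V]. Let $w$ be a Brownian motion. Let $G(t,s,\omega)$ be measurable for the product of the Borel $\sigma$-field in $t$ and the progressive $\sigma$-field in $(s,\omega)$. If $\int_0^T(\int_0^T|G(t,s)|^2ds)^{1/2}dt<\infty$ a.s., then the integrals of $G$ with respect to $dt$ and $dw_s$ may be interchanged.

**(E) Stochastic exponentials** [RY, Chapters IV and VIII]. Let $L$ be a continuous local martingale with $L_0=0$, and put $\mathcal E(L)=\exp(L-\frac12\langle L\rangle)$. Then $\mathbb E\,\mathcal E(L)_T\le1$, with equality if $\langle L\rangle_T$ is bounded by a constant.

### Step 1. Testing the Volterra equation

For a continuous deterministic function $g$ from $[0,T]$ to the symmetric matrices, define

$$
\phi(s)=\int_s^Tk(t-s)g(t)\,dt,\qquad
Y_t=2\int_0^t\sigma\phi Q^\top\cdot dW,\qquad
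c=\int_0^T\operatorname{tr}\big[g\Sigma_0+\phi NN^\top\big]ds .
$$

The function $\phi$ is bounded and symmetric, and $c$ is a constant.

**Lemma 1.** *Almost surely,*

$$
Y_T=\int_0^T\operatorname{tr}\big[(g-\phi M-M^\top\phi)\Sigma\big]ds-c.\tag{4}
$$

*Proof.* Multiply (1) by $g(t)$, take the trace and integrate over $t\in[0,T]$. Since $k\in L^2$, and $g$ and the paths of $\sigma$ are bounded, the ordinary Fubini theorem and (F) apply. They give

$$
\int_0^T\operatorname{tr}[g(\Sigma-\Sigma_0)]\,dt=\int_0^T\operatorname{tr}\big[\phi(NN^\top+M\Sigma+\Sigma M^\top)\big]ds+Y_T .
$$

Here each of the two noise terms contributes $Y_T/2$, because $\phi$ is symmetric. Rearranging gives (4). ∎

### Step 2. Mean one

**Lemma 2.** *Let $L=\int H\cdot dW+\int h\cdot dB$, where $H,h$ are progressively measurable and $|H|,|h|\le C|\sigma|$ for a constant $C$. Then $\mathbb E\,\mathcal E(L)_T=1$.*

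*Proof.* For $\lambda>0$, take $g(t)=e^{-\lambda t}I$ in Step 1, and put

$$
A_t=\int_0^te^{-\lambda s}|\sigma_s|^2ds,\qquad \varepsilon=\int_0^Te^{-\lambda u}|k(u)|\,du .
$$

Then $\phi(s)=a(s)I$ for a scalar function $a$ with $|a(s)|\le\varepsilon e^{-\lambda s}$. Also $\operatorname{tr}\Sigma=|\sigma|^2$ and $|\operatorname{tr}(M\Sigma)|\le|M||\sigma|^2$. Hence (4) and the definition of $Y$ give, for all $t\le T$,

$$
Y_T\ge(1-2\varepsilon|M|)A_T-c,\qquad
\tfrac12\langle Y\rangle_T\le2\varepsilon^2|Q|^2A_T,\qquad
\langle L,Y\rangle_t\le2\varepsilon C|Q|A_T .
$$

By dominated convergence, $\varepsilon\to0$ as $\lambda\to\infty$. Fix $\lambda$ so that $2\varepsilon(|M|+\varepsilon|Q|^2+C|Q|)\le\frac12$. For any stopping time $\tau\le T$, the stopped process $L^\tau$ then satisfies

$$
\mathcal E(L^\tau+Y)_T=\mathcal E(L)_\tau\exp\big(Y_T-\tfrac12\langle Y\rangle_T-\langle L,Y\rangle_\tau\big)\ge\mathcal E(L)_\tau\,e^{A_T/2-c}.\tag{5}
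$$

Take $\tau=T\wedge\inf\{t:A_t\ge n\}$. On each path, either $\tau=T$ or $A_T\ge n$. So (5) gives

$$
\mathcal E(L)_\tau\le\mathcal E(L)_T+e^{c-n/2}\,\mathcal E(L^\tau+Y)_T.\tag{6}
$$

Since $\langle L\rangle_\tau\le2C^2e^{\lambda T}n$, the left side has mean one by (E). The last stochastic exponential has mean at most one, again by (E). Thus

$$
1\le\mathbb E\,\mathcal E(L)_T+e^{c-n/2}.
$$

The constant $c$ does not depend on $n$. Letting $n\to\infty$ gives $\mathbb E\,\mathcal E(L)_T\ge1$, and (E) gives the reverse inequality. ∎

### Step 3. Completing the square

Now take $g(t)=f(\psi(T-t))$ in Step 1, and let $\phi,Y,c$ refer to this choice. Equation (3) says exactly that $\phi(s)=\psi(T-s)$. In particular,

$$
\mathcal V=U(x_0)\exp\Big(c+\gamma\int_0^Tr\,ds\Big).
$$

Put $\kappa=\gamma(1-\gamma)/2$. Collecting the terms of $f$ that contain $q$, we find

$$
\begin{aligned}
g-\phi M-M^\top\phi&=2\phi Q^\top Q\phi+\tfrac q2(v+2\phi Q^\top\rho)(v+2\phi Q^\top\rho)^\top\\
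&=2\phi Q^\top Q\phi+\kappa\,\pi^*\pi^{*\top}.
\end{aligned}
$$

Since $\frac12\langle Y\rangle_T=\int_0^T\operatorname{tr}[2\phi Q^\top Q\phi\,\Sigma]\,ds$, identity (4) becomes

$$
Y_T-\tfrac12\langle Y\rangle_T=\kappa\int_0^T|\sigma\pi^*|^2ds-c.\tag{7}
$$

Let $\pi$ be any strategy. Put $R=\int\sigma\pi\cdot dW^S$ and $L^\pi=\gamma R+Y$. The $dW$-integrand of $R$ is $\sigma\pi\rho^\top$, so

$$
d\langle R\rangle=|\sigma\pi|^2ds,\qquad d\langle R,Y\rangle=2\pi^\top\Sigma\phi Q^\top\rho\,ds .
$$

From (2) and (7), respectively,

$$
\begin{aligned}
\gamma\log(X_T^\pi/x_0)&=\gamma R_T+\int_0^T\big(\gamma r+\gamma\pi^\top\Sigma v-\tfrac\gamma2|\sigma\pi|^2\big)ds,\\
\log\mathcal E(L^\pi)_T&=\gamma R_T-c+\int_0^T\big(\kappa|\sigma\pi^*|^2-2\gamma\pi^\top\Sigma\phi Q^\top\rho-\tfrac{\gamma^2}2|\sigma\pi|^2\big)ds .
\end{aligned}
$$

Subtract the second line from the first and use $\gamma(v+2\phi Q^\top\rho)=2\kappa\pi^*$. The difference is

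$$
c+\int_0^T\big(\gamma r-\kappa|\sigma\pi|^2+2\kappa\,\sigma\pi\cdot\sigma\pi^*-\kappa|\sigma\pi^*|^2\big)ds .
$$

Exponentiating gives, almost surely,

$$
\boxed{\,U(X_T^\pi)=\mathcal V\;\mathcal E(L^\pi)_T\;\exp\Big(-\kappa\int_0^T|\sigma(\pi-\pi^*)|^2ds\Big).}\tag{8}
$$

The integrands of $L^\pi$ are

$$
H=\sigma(\gamma\pi\rho^\top+2\phi Q^\top),\qquad h=\gamma\sqrt{1-|\rho|^2}\,\sigma\pi .
$$

So Lemma 2 gives $\mathbb E\,\mathcal E(L^\pi)_T=1$ whenever $\pi$ is uniformly bounded. Now take expectations in (8).

- The strategy $\pi^*$ is deterministic and continuous, hence bounded. Therefore $\mathbb E\,U(X_T^{\pi^*})=\mathcal V$.
- If $0<\gamma<1$, then $\mathcal V>0$ and the last factor in (8) is at most one. By (E), $\mathbb E\,U(X_T^\pi)\le\mathcal V$ for every strategy.
- If $\gamma<0$, then $\mathcal V<0$ and the last factor is at least one. By Lemma 2, $\mathbb E\,U(X_T^\pi)\le\mathcal V$ for every uniformly bounded strategy.

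Since $\mathcal E(L^\pi)_T>0$, both inequalities are strict unless $\sigma\pi=\sigma\pi^*$ almost everywhere. In that case $X_T^\pi=X_T^{\pi^*}$ by (2). This proves the theorem. ∎

## 4. Remarks on the hypotheses

### 4.1. The Riccati–Volterra equation

In [AD, Theorem 4.2], the unique continuous solution $\psi$ is part of the hypothesis and is supplied by a separate theorem. We construct it here, so that no result of [AD] is used.

Let $k$ be locally integrable on $[0,\infty)$, extending it by zero if necessary. Let $f_n=f\circ p_n$, where $p_n$ is the projection onto the ball $\{|x|\le n\}$. Then $f_n$ has a finite Lipschitz constant $\ell_n$.

For $b>0$, give $C([0,b];\mathbb R^{d\times d})$ the norm $\sup_te^{-\lambda t}|\psi(t)|$. The map $\psi\mapsto k*f_n(\psi)$ has Lipschitz constant at most $\ell_n\int_0^be^{-\lambda u}|k(u)|\,du$, so it is a contraction for large $\lambda$. Hence the truncated equation $\psi=k*f_n(\psi)$ has a unique continuous solution $\psi_n$ on every interval $[0,b]$.

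A continuous solution of (3) on $[0,b]$ solves the truncated equation for all large $n$, and is therefore unique. Conversely, $\psi_n$ solves (3) up to the time $T_n=\inf\{t:|\psi_n(t)|\ge n\}$. These solutions fit together on $[0,T_{\max})$, where $T_{\max}=\sup_nT_n$. If $T_{\max}<\infty$, the resulting solution is unbounded and cannot be continued.

Finally, $f(x)^\top=f(x^\top)$, so $\psi^\top$ also solves (3). By uniqueness, $\psi$ is symmetric.

### 4.2. Admissibility

In [AD, Definition 4.1], a strategy is admissible if it is bounded, its wealth equation has a unique solution, and its expected utility is finite. Every such strategy is covered by our upper bound. We have also shown that $\pi^*$ has all three properties. So $\pi^*$ is optimal in that class, with value $\mathcal V$.

The finiteness condition is printed there with the words "for all $0<\gamma<1$". We read it as referring to the investor's own exponent, which is the only one considered in their proof.

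One could instead require $\mathbb E(X_T^\pi)^p<\infty$ for all $p\in(0,1)$ simultaneously. The value would still be $\mathcal V$. Indeed, follow $\pi^*$ until $\int_0^t|\sigma|^2ds$ reaches $n$, and hold no stock afterwards. The terminal wealth has all moments by (2) and (E). On almost every path it equals $X_T^{\pi^*}$ for large $n$. By Fatou's lemma and the theorem, its expected utility tends to $\mathcal V$.

However, $\pi^*$ itself can fail this stronger requirement, so it cannot be the intended one. Take

$$
d=1,\quad k\equiv1,\quad M=\rho=r=0,\quad Q=v=\Sigma_0=x_0=T=1,\quad N=\sqrt2,\quad \gamma=\tfrac12 .
$$

Then $\Sigma$ is a two-dimensional squared Bessel process, $\psi(t)=\frac12\tan t$ and $\pi^*\equiv2$. Moreover,

$$
\mathbb E(X_1^{\pi^*})^p=\mathbb E\exp\Big(2p^2\int_0^1\Sigma_s\,ds\Big).
$$

By the Cameron–Martin formula, this is finite only when $2p$ is below the first positive zero of the cosine. It is therefore infinite for $p=0.8$.
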